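\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{{\mathcal T}_L}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A short proof of droplet formation for the Gates--Lebowitz--Penrose free energy functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Carvalho, Esposito, Lebowitz and Marra found the asymptotic minimum of the
Gates--Lebowitz--Penrose free energy on a large torus, at the densities where a droplet first
appears. We give a short, self-contained proof of their theorem, and of its two companions on
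uniform minimizers and droplet size. The bulk term is split off by subtracting a constant from
the profile. The surface term comes from Jensen's inequality: the free energy is a convex
function of the indicators of the level sets, so these may be mollified, and at each point the
mollified indicators form a trial function for the planar surface tension. The only non-elementary
input is the classical isoperimetric inequality. The interaction need not be decreasing.
\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 49S05, 52A40, 82B26}

\section{Introduction}

\subsection{The free energy functional}

Fix $d\ge1$ and $\beta>1$. Write $\T=\R^d/L\Z^d$, and let ${\mathcal M}$ be the class of
measurable $m:\T\to[-1,1]$. Such an $m$ describes the coarse grained magnetization of an Ising
system with a long range Kac potential \cite{LP,GP,P}. Up to an additive constant, its
Gates--Lebowitz--Penrose free energy is
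\begin{equation}\label{F}
\F(m)=\int_{\T}F(m)\dd x+I(m),\qquad
I(m)=\frac14\int_{\R^d}J(h)\,\|m(\cdot+h)-m\|_2^2\dd h .
\end{equation}
The interaction $J\ge0$ is radial and has integral $1$. It vanishes for $|h|>1$, and
$J(h)\ge a>0$ for $|h|\le1/2$. The potential is $F(t)=F_0(t)-F_0(b)$, where
$$F_0(t)=\frac1\beta\left[\frac{1+t}2\log\frac{1+t}2+\frac{1-t}2\log\frac{1-t}2\right]-\frac{t^2}2$$
and $b=m_\beta$ is the positive root of $b=\tanh(\beta b)$. The odd function
$F'(t)=\beta^{-1}{\rm artanh}\,t-t$ is strictly convex on $[0,1)$ and vanishes at $0$ and $b$.
Hence $F''$ increases with $|t|$, the compressibility $\chi=1/F''(\pm b)$ is positive, and
\begin{equation}\label{wells}
F(t)\asymp(|t|-b)^2\qquad\text{on }[-1,1].
\end{equation}
Here $X\lesssim Y$ means $X\le cY$ with $c$ independent of $L$, and $X\asymp Y$ means
$X\lesssim Y\lesssim X$. Asymptotic statements refer to $L\to\infty$, possibly along a sequence.
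We do not display the dependence of functions and sets on $L$.

The problem is to find
$$f_L(n)=\inf\Big\{\F(m)\ :\ m\in{\mathcal M},\ \ L^{-d}\int_{\T}m\dd x=n\Big\}$$
when $n+b$ is of order $L^{-d/(d+1)}$. In this regime the excess magnetization may be spread over
the torus, or part of it may condense into a droplet of the $+b$ phase.

Biskup, Chayes and Koteck\'y predicted the outcome of this competition \cite{BCK} and proved
it for the two dimensional Ising model \cite{BCKb}. For the local functional, with
$\int|\nabla m|^2$ in place of $I(m)$, it was established in \cite{CCELM1,BGLN}; see also
\cite{GW}. The local case rests on the Modica--Mortola inequality \cite{M}, which bounds the free
energy from below by a total variation.

Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM} treated the functional (\ref{F}).
In the absence of such an inequality, they divide the torus into three regions by $L$-dependent
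thresholds and estimate each region. They then transplant the profile to $\R^d$, apply the Riesz
rearrangement inequality, and compare the radial problem with the planar one. The Riesz
inequality requires $J$ to be radially non-increasing. The other known source of sharp surface
bounds is the $\Gamma$-convergence theorem of Alberti and Bellettini \cite{AB2}, proved by blow-up
and a cell problem, together with their theorem that planar profiles are optimal \cite{AB1}.

The proof below uses none of these results. Its main step, Lemma~\ref{key}, is a non-local
substitute for the Modica--Mortola inequality, and follows in a few lines from Jensen's inequality
and the definition of the surface tension. The division into three regions is replaced by one
Taylor expansion, Lemma~\ref{bulk}. We need no information about the optimal planar profile, not
even its existence.

Several ingredients are borrowed. Writing the planar energy as a convex function of the inverse
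profile is an idea of \cite{AB1}, developed further in \cite{CCELM2}. The convex extension of an
energy through distribution functions is familiar in submodular optimization \cite{Ba}. Mollifying
and applying Jensen's inequality is a standard device for convex non-local functionals; see
\cite{Br}, where it is credited to E.~Stein, and \cite{AFL} for energies on partitions. The trial
function, the cutting of the torus along a well chosen cube, and the subtraction of a tangent line
in Section~\ref{pf2} follow \cite{BCK,CCELM}. What is new, to my knowledge, is the combination of
the first three ideas in Lemma~\ref{key}, and the resulting proof.

Section 2 recalls the heuristics and states the theorems. Sections 3 and 4 contain the upper and
lower bounds, and Section 5 deduces the theorems. Section 6 shows that the same estimates also
determine the shape of the droplet.

\section{The heuristic analysis}

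Put $r=L^{d/(d+1)}$, so that
$$L^d=r^{d+1},\qquad L^{\frac{d^2-d}{d+1}}=r^{d-1},\qquad r/L\to0,$$
and let $n=-b+K/r$ with $K>0$. A droplet holding all of the excess magnetization has the
equimolar volume $D_0=Kr^d/(2b)$.

Let $\sigma_d$ be the area of the unit sphere in $\R^d$, and $c_d=d^{1-1/d}\sigma_d^{1/d}$.
A ball of volume $Vr^d$ has area $c_dV^{1-1/d}r^{d-1}$. When $d=1$ we read $V^{1-1/d}$ as $0$ at
$V=0$. If such a ball is filled with the $+b$ phase, the remaining excess raises the background by
$(K-2bV)/r$. Following \cite{BCK}, one therefore expects a free energy $\Phi_K(V)r^{d-1}$, where
\begin{equation}\label{Phi}
\Phi_K(V)=Sc_dV^{1-1/d}+\frac{(K-2bV)^2}{2\chi}
\end{equation}
and $S>0$ is the planar surface tension, defined in (\ref{S}) below.

\subsection{The reduced variational problem}

In terms of the volume fraction $\eta=2bV/K$,
$$\Phi_K(V)=Sc_d\Big(\frac K{2b}\Big)^{1-\frac1d}\varphi(\eta),\qquad
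\varphi(\eta)=\eta^{1-1/d}+C(K)(1-\eta)^2,$$
where
$$C(K)=\frac{2b^2}{d\chi S}\Big(\frac d{\sigma_d}\Big)^{\frac1d}\Big(\frac K{2b}\Big)^{1+\frac1d}.$$
Since $\varphi$ increases for $\eta\ge1$, its minimizers lie in $[0,1]$. For $\eta>0$,
$$\varphi(\eta)-\varphi(0)=\eta^{1-1/d}\big[1-C(K)\,\eta^{1/d}(2-\eta)\big].$$
The function $\eta^{1/d}(2-\eta)$ increases up to $\eta_\star=2/(d+1)$, where it attains its
maximum $1/C_\star$, with $C_\star=\frac1d\big(\frac{d+1}2\big)^{1+1/d}$. Define $K_\star$ by
$C(K_\star)=C_\star$, that is,\footnote{This is also the defining relation in \cite{CCELM}. The
closed formula displayed in the arXiv version of that paper lacks a factor $2$.}
$$K_\star=(d+1)\,b\,\Big(\frac{\chi S}{2b^2}\Big)^{\frac d{d+1}}\Big(\frac{\sigma_d}d\Big)^{\frac1{d+1}}.$$
For $K<K_\star$ the only minimizer of $\varphi$ is $\eta_c=0$. For $K>K_\star$ the minimum is
attained at a point $\eta_c\ge\eta_\star$. This point is unique, because $\varphi'$ is convex and
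analytic on $(0,\infty)$, so that $\varphi$ has at most one local minimum there.

\subsection{Statements of the theorems on the minimizers}

The following are Theorems 2.1--2.3 of \cite{CCELM}. The first is the main one.

\begin{thm}\label{thm1}
For every $K>0$,
\begin{multline*}
\lim_{L\to\infty}L^{-\frac{d^2-d}{d+1}}f_L\big(-b+KL^{-\frac d{d+1}}\big)=\min_{V\ge0}\Phi_K(V)\\
=S\sigma_d\Big(\frac{Kd}{2b\sigma_d}\Big)^{1-\frac1d}
\min_{0\le\eta\le1}\big[\eta^{1-1/d}+C(K)(1-\eta)^2\big].
\end{multline*}
\end{thm}

\begin{thm}\label{thm2}
Let $K<K_\star$. If $L$ is large enough and $-1\le n\le-b+K/r$, then the constant $n$ is the only
minimizer of $\F$ with mean $n$.
\end{thm}

\begin{thm}\label{thm3}
Let $0<K\ne K_\star$, $n=-b+K/r$ and $\kappa=(K/r)^{1/3}$. For each $\e>0$ there is a $\theta>0$
such that, for $L$ large enough, every $m\in{\mathcal M}$ with mean $n$ and
$\F(m)<f_L(n)+\theta r^{d-1}$ satisfies
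$$\big|\,|\{m\ge t\}|-\eta_cD_0\big|<\e D_0\qquad\text{for }t=\pm(b-\kappa).$$
\end{thm}

In \cite{CCELM} the last theorem is stated with the smaller tolerance $\theta$ in place of
$\theta r^{d-1}$.

\section{The upper bound}

\subsection{Planar surface tension and the choice of a profile}

Let $\bar J(k)=\int_{\R^{d-1}}J(h',k)\dd h'$. Since $J$ is radial, $\bar J$ is the density of
$h\cdot\omega$ under $J(h)\dd h$ for every unit vector $\omega$. For $q:\R\to[-1,1]$ put
$$\F_1(q)=\int_\R F(q)\dd y+\frac14\int_\R\bar J(k)\,\|q(\cdot+k)-q\|_2^2\dd k .$$
The planar surface tension is\footnote{A step function shows that $S<\infty$. To see that $S>0$,
let $\tilde q=b$ where $q>0$ and $\tilde q=-b$ elsewhere. Then
$4b^2|k|\le\|\tilde q(\cdot+k)-\tilde q\|_2^2\le3\|q(\cdot+k)-q\|_2^2+6\|q-\tilde q\|_2^2$.
Integrate against $\bar J$ and use (\ref{wells}).}
\begin{equation}\label{S}
S=\inf\Big\{\F_1(q)\ :\ \lim_{y\to\pm\infty}q(y)=\mp b\Big\}.
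\end{equation}

The infimum is unchanged if we require $q$ to be continuous, with values in $[-b,b]$, and equal to
$\mp b$ for $\pm y\ge\ell$, for some $\ell$ depending on $q$. Indeed, given an admissible $q$ with
$\F_1(q)<\infty$ and $\lambda>1$, let $q_\lambda$ be $\lambda q$ truncated to $[-b,b]$. Then
$q_\lambda=\mp b$ near $\pm\infty$, and the interaction term grows at most by the factor
$\lambda^2$. By (\ref{wells}), $F(q_\lambda)\lesssim F(q)$ uniformly in $\lambda$, so dominated
convergence gives $\limsup_{\lambda\downarrow1}\F_1(q_\lambda)\le\F_1(q)$. Finally, mollifying
$q_\lambda$ does not increase the interaction term, and changes the potential term arbitrarily
little.

\subsection{Computation of the free energy of a droplet}

\begin{lm}\label{upper}
For all $K>0$ and $V\ge0$, \ $\limsup r^{1-d}f_L(-b+K/r)\le\Phi_K(V)$.
\end{lm}

\noindent{\bf Proof:} For $V=0$ use the constant profile. For $V>0$, let $r_V\asymp r$ be the
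radius of a ball of volume $Vr^d$. Take $q$ as above, and put $v(x)=q(|x|-r_V)$ on
$[-L/2,L/2)^d$. In polar coordinates $x=(r_V+y)\omega$, only $|y|\le\ell+1$ contributes to
$\F(v)$, and $|x+h|-r_V\to y+h\cdot\omega$. By dominated convergence,
$$\F(v)=\big(\F_1(q)+o(1)\big)\sigma_dr_V^{d-1}=\big(\F_1(q)+o(1)\big)c_dV^{1-1/d}r^{d-1}.$$

Outside a shell of volume $O(r^{d-1})$, $v$ equals $b$ in the ball and $-b$ in its complement. So
$m=v+\alpha$ has mean $-b+K/r$ for a constant $\alpha=(K-2bV)/r+O(r^{-2})$, and
$m\in{\mathcal M}$ for large $L$. We have $I(m)=I(v)$. On the shell $F(m)=F(v)+O(r^{-1})$, and off
it $F(m)=\alpha^2/(2\chi)+O(r^{-3})$. Thus
$$\F(m)=\F(v)+\frac{(K-2bV)^2}{2\chi}\,r^{d-1}+O(r^{d-2}).$$
Let $L\to\infty$, and then let $\F_1(q)\to S$. \qed

\section{The lower bound}

For a measurable set $E\subset\T$, let $m_E$ equal $b$ on $E$ and $-b$ elsewhere. Given $m$, we take
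$E=\{m>0\}$ as the droplet, and obtain the two terms of (\ref{Phi}) one after the other.

\subsection{The bulk contribution}

Subtracting from $m$ the mean of $m-m_E$ releases the bulk term.

\begin{lm}\label{bulk}
Let $m\in{\mathcal M}$ have mean $-b+K/r$, where $|K|\lesssim1$, and suppose
$\F(m)\lesssim r^{d-1}$. Put $E=\{m>0\}$ and $V=|E|/r^d$. Then $V\lesssim1$, and there is a
$v:\T\to[-b,b]$ with $\|v-m_E\|_2^2\lesssim r^{d-1}$ and
$$\F(m)\ge\F(v)+\frac{(K-2bV)^2}{2\chi}\,r^{d-1}-O(r^{d-2}).$$
\end{lm}

\noindent{\bf Proof:} The mean of $\xi=m-m_E$ is $\alpha=(K-2bV)/r$. By (\ref{wells}),
$$r^{d+1}\alpha^2\le\|\xi\|_2^2\lesssim\F(m)\lesssim r^{d-1},$$
so $|\alpha|\lesssim1/r$ and $V\lesssim1$. Let $v$ be $m-\alpha$ truncated to $[-b,b]$. Then
$I(v)\le I(m)$ and $\|v-m_E\|_2\le\|\xi-\alpha\|_2\le\|\xi\|_2$. We claim that for large $L$, at
every point,
\begin{equation}\label{taylor}
F(m)\ge F(v)+\frac{\xi^2-(\xi-\alpha)^2}{2\chi}-c\,|\alpha|(\xi^2+\alpha^2).
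\end{equation}
On compact subsets of $(-1,1)$, the function $t\mapsto F(t)-(t-m_E)^2/(2\chi)$ has derivative
$O((t-m_E)^2)$. Where $|m|\le(1+b)/2$, compare its values at $m$ and $m-\alpha$ and use
$F(m-\alpha)\ge F(v)$; this gives (\ref{taylor}). Where $|m|>(1+b)/2$ we have $F(v)=0$ and
$|\xi|>(1-b)/2$, so (\ref{taylor}) follows from $2\alpha\xi\lesssim|\alpha|\xi^2$.

Now integrate (\ref{taylor}). The middle term gives $r^{d+1}\alpha^2/(2\chi)$, and the last
gives $O(r^{d-2})$. \qed

\subsection{The surface contribution}

\begin{lm}\label{surf}
Let $v:\T\to[-b,b]$ and $E\subset\T$ satisfy $\F(v)+\|v-m_E\|_2^2\lesssim r^{d-1}$ and
$|E|/r^d\to V<\infty$. Then
$$\liminf r^{1-d}\F(v)\ge Sc_dV^{1-1/d}.$$
\end{lm}

Here is the idea. Average the indicator of each level set $\{v>t\}$ over a scale much larger than
the range of $J$ and much smaller than the droplet. By convexity this does not raise the energy.
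Over the range of $J$, the averages are nearly affine functions with a common gradient. Their
values at a point, divided by the length of that gradient, can be read as the positions of the
levels of a planar front. The energy of that front is at least $S$.

To carry this out we use two identities, valid for $\mu,\nu\in[-b,b]$:
\begin{equation}\label{cake}
F(\mu)=\int_{-b}^bF'(t)\one_{\mu>t}\dd t,\qquad
\frac12(\mu-\nu)_+^2=\iint_{s<t}\big(\one_{\mu>t}-\one_{\nu>s}\big)_+\dd s\dd t .
\end{equation}
The levels $s,t$ always range over $(-b,b)$. Since $J$ and $\bar J$ are even, we may replace
$\frac14(\,\cdot\,)^2$ by $\frac12(\,\cdot\,)_+^2$ in the interaction terms of $\F$ and $\F_1$.

\begin{lm}\label{planar}
If $z:(-b,b)\to\R$ is bounded and non-increasing and $p\in\R^d$, then
$$\int_{-b}^bF'(t)z(t)\dd t+\int J(h)\iint_{s<t}\big(z(t)-z(s)+h\cdot p\big)_+\dd s\dd t\dd h\ \ge\ S|p| .$$
\end{lm}

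\noindent{\bf Proof:} By continuity in $p$ and homogeneity in $(z,p)$, we may take $|p|=1$. Let
$q(y)=-b+|\{t:z(t)>y\}|$. This function is admissible in (\ref{S}), and for almost every $(y,t)$
we have $q(y)>t$ if and only if $y<z(t)$. Apply (\ref{cake}) and integrate in $y$. Since
$\int_{-b}^bF'=0$, this gives
\begin{align*}
\int_\R F(q)\dd y&=\int_{-b}^bF'(t)z(t)\dd t,\\
\frac12\int_\R\big(q(y-k)-q(y)\big)_+^2\dd y&=\iint_{s<t}\big(z(t)-z(s)+k\big)_+\dd s\dd t .
\end{align*}
Since $h\cdot p$ has density $\bar J$, the left side of the asserted inequality is $\F_1(q)$,
which is at least $S$. \qed

\begin{lm}\label{key}
Let $v:\T\to[-b,b]$, let $\rho$ be a probability density on $\R^d$, and put $E_t=\{v>t\}$ and
$u_t=\rho*\one_{E_t}$. For every integrable $p:\T\to\R^d$,
$$\F(v)\ \ge\ S\|p\|_1-\int J(h)\int_{-b}^b(t+b)\,\big\|u_t(\cdot+h)-u_t-h\cdot p\big\|_1\dd t\dd h .$$
\end{lm}

\noindent{\bf Proof:} By (\ref{cake}), $\F(v)$ equals
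\begin{equation}\label{lift}
\int_{\T}\left[\int_{-b}^bF'(t)u_t(x)\dd t+\int J(h)\iint_{s<t}\big(u_t(x+h)-u_s(x)\big)_+\dd s\dd t\dd h\right]{\rm d}x
\end{equation}
with $\one_{E_t}$ in place of $u_t$. Convolution with $\rho$ preserves $\int_{\T}g$ and, by Jensen's
inequality, does not increase $\int_{\T}g_+$. Hence $\F(v)$ is at least (\ref{lift}). Next,
$$\big(u_t(x+h)-u_s(x)\big)_+\ge\big(u_t(x)-u_s(x)+h\cdot p(x)\big)_+
-\big|u_t(x+h)-u_t(x)-h\cdot p(x)\big| .$$
Insert this in (\ref{lift}), and at each $x$ apply Lemma~\ref{planar} to $z(t)=u_t(x)$. The weight
$t+b$ comes from integrating the last term in $s$. \qed

\medskip
The following standard estimate will show that mollification does not wash out the droplet.

\begin{lm}\label{trans}
For all $E\subset\T$, $g\in L^2(\T)$ and $h\in\R^d$,
$$|E\,\Delta\,(E+h)|\lesssim(1+|h|)\big(I(g)+\|g-\one_E\|_2^2\big).$$
\end{lm}

\noindent{\bf Proof:} The function $N(h)=|E\,\Delta\,(E+h)|=\|\one_E(\cdot+h)-\one_E\|_2^2$ is
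subadditive, and the triangle inequality in $L^2$ gives $\int JN\le12I(g)+6\|g-\one_E\|_2^2$. For
$|h|\le1/4$, average $N(h)\le N(k)+N(h-k)$ over $|k|\le1/4$. Since $J\ge a$ on the ball of radius
$1/2$, this gives $N(h)\lesssim\int JN$. A general $h$ is a sum of $\lceil4|h|\rceil$ such
steps. \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{surf}:} We may assume $V>0$. Fix a smooth probability density
$\rho_1$ supported in the unit ball, and put
$$R=r^{3/4},\qquad\rho(x)=R^{-d}\rho_1(x/R),\qquad w=\rho*\one_E .$$
We apply Lemma~\ref{key} with $p=\nabla w$. For $|h|\le1$, writing $u_t=(u_t-w)+w$,
$$\|u_t(\cdot+h)-u_t-h\cdot\nabla w\|_1\le\|\nabla(u_t-w)\|_1+\|\nabla^2w\|_1
\lesssim\frac{|E_t\,\Delta\,E|}R+\frac{|E|}{R^2}.$$
Moreover, integrating first in $t$ and then using the Schwarz inequality,
$$\int_{-b}^b(t+b)\,|E_t\,\Delta\,E|\dd t\le\frac12\int_{\T\setminus E}(v-m_E)^2\dd x+2b\int_E|v-m_E|\dd x
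\lesssim r^{d-1/2}.$$
The error term in Lemma~\ref{key} is thus $O(R^{-1}r^{d-1/2}+R^{-2}r^d)=o(r^{d-1})$, and
\begin{equation}\label{tv}
\F(v)\ge S\|\nabla w\|_1-o(r^{d-1}).
\end{equation}
On the other hand, Lemma~\ref{trans} with $g=(v+b)/(2b)$ gives
\begin{equation}\label{close}
\|w-\one_E\|_1\le\int\rho(h)\,|E\,\Delta\,(E+h)|\dd h\lesssim Rr^{d-1}=o(r^d).
\end{equation}

It remains to apply the isoperimetric inequality. We use its Sobolev form \cite{FF}: if $W$ has
compact support in $\R^d$ and finite total variation $\|DW\|$, then
$\|DW\|\ge c_d\|W\|_{d/(d-1)}$. Regard $w$ as a periodic function. The average of
$\int_{\partial Q}w$ over all translates $Q$ of $[0,L)^d$ is $2d|E|/L=o(r^{d-1})$. Choose a
translate that does not exceed this average, and let $W=w\one_Q$. Then
\begin{equation}\label{cut}
\|\nabla w\|_1+o(r^{d-1})\ge\|DW\|\ge c_d\|W\|_{d/(d-1)}\ge c_d|E|^{-1/d}\int_Ew\dd x ,
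\end{equation}
the last step being H\"older's inequality. By (\ref{close}), the right side is
$(c_dV^{1-1/d}+o(1))r^{d-1}$. Together with (\ref{tv}), this proves the lemma. \qed

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm1}}

Consider a sequence $L\to\infty$ and profiles $m$ with $\F(m)\lesssim r^{d-1}$ and mean
$-b+K_L/r$, where $K_L\to K\ge0$. By Lemma~\ref{bulk}, $|\{m>0\}|/r^d$ is bounded. Along any
subsequence on which it has a limit $V$, Lemmas~\ref{bulk} and \ref{surf} give
\begin{equation}\label{lower}
\liminf r^{1-d}\F(m)\ge\Phi_K(V).
\end{equation}
Take $K_L=K$ and $\F(m)\le f_L(-b+K/r)+1/L$. Such profiles have $\F(m)\lesssim r^{d-1}$ by
Lemma~\ref{upper}, so (\ref{lower}) shows that $\liminf r^{1-d}f_L(-b+K/r)\ge\min\Phi_K$.
Lemma~\ref{upper} gives the matching upper bound. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{pf2}

The case $n=-1$ is trivial. For $n>-1$ put $G(t)=F(t)-F(n)-F'(n)(t-n)$. If $m$ has mean $n$, then
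\begin{equation}\label{G}
\F(m)-\F(n)=I(m)+\int_{\T}G(m)\dd x .
\end{equation}
Suppose first that $n\le-b$. By convexity, the tangent to $F$ at $n$ lies below $F$ on $[-1,-b]$.
It is non-increasing, and hence non-positive on $[-b,1]$. So $G\ge0$. Since $I(m)>0$ unless $m$
is constant, the claim follows.

If the theorem fails, there is therefore a sequence $L\to\infty$ with non-constant profiles $m$ of
mean $n\in(-b,-b+K/r]$ and $\F(m)\le\F(n)$. Let $E=\{m>0\}$. Along a subsequence,
$r(n+b)\to K'\in[0,K]$ and $|E|/r^d\to V$. Since $r^{1-d}\F(n)\to\Phi_{K'}(0)$, (\ref{lower})
gives $\Phi_{K'}(V)\le\Phi_{K'}(0)$. As $K'<K_\star$, this forces $V=0$; that is, $|E|=o(r^d)$.

We now exclude such small droplets. We have $|G-F|\lesssim1/r$ on $[-1,1]$. Fix $t_0\in(-b,0)$ with
$F''(t_0)>0$. Then $F$ is uniformly convex on $[-1,t_0]$ and bounded away from zero on $[t_0,0]$.
Hence for large $L$, with constants $c,c'>0$,
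$$G(t)\ge c(t-n)^2\quad(t\le0),\qquad G(t)\ge c(t-b)^2-c'/r\quad(t>0).$$
By (\ref{G}), the function $g=(m-n)/(b-n)$ satisfies
$$I(g)+\|g-\one_E\|_2^2\lesssim|E|/r .$$
In particular $|E|>0$, since $m$ is not constant. Because
$\int_{\T}|E\cap(E+h)|\dd h=|E|^2$, the centered cube of volume $2|E|<L^d$ contains an $h$ with
$|E\cap(E+h)|\le|E|/2$. For this $h$, Lemma~\ref{trans} gives
$$|E|\le|E\,\Delta\,(E+h)|\lesssim(1+|E|^{1/d})\,|E|/r .$$
Thus $r\lesssim1+|E|^{1/d}=o(r)$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm3}}

It suffices to show that $|\{m\ge t\}|/D_0\to\eta_c$, for $t=\pm(b-\kappa)$, along every sequence
of profiles with mean $n$ and $\F(m)\le f_L(n)+o(r^{d-1})$. By Theorem~\ref{thm1} and
(\ref{lower}), every limit point of $|\{m>0\}|/r^d$ minimizes $\Phi_K$. The minimizer is unique, so
$|\{m>0\}|/D_0\to\eta_c$. The sets $\{m\ge t\}$ differ from $\{m>0\}$ only within
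$\{|m|\le b-\kappa\}$. By (\ref{wells}), this set has measure
$O(\F(m)/\kappa^2)=O(r^{d-1/3})=o(D_0)$. \qed

\section{The shape problem}

It is asked in \cite{CCELM} whether the droplets of near minimizers are nearly round. With this
question in view, Carlen and Maggi \cite{CM} proved a stability estimate for the Riesz inequality
with strictly decreasing kernels. Since (\ref{tv}) bounds a true total variation, a qualitative
answer follows here by the argument used for the local functional in \cite{CCELM1,CCELM}.

We use the theorem of Fusco, Maggi and Pratelli \cite{FMP}. For $d\ge2$ there is a $\gamma_d>0$
such that every Borel set $A\subset\R^d$ with $0<|A|<\infty$ has perimeter
\begin{equation}\label{FMP}
P(A)\ge c_d|A|^{1-1/d}\Big(1+\gamma_d\inf_B\frac{|A\,\Delta\,B|^2}{|A|^2}\Big),
\end{equation}
where $B$ ranges over the balls of volume $|A|$.

\begin{thm}
Let $d\ge2$, $K>K_\star$ and $n=-b+K/r$. If $m$ has mean $n$ and $\F(m)\le f_L(n)+o(r^{d-1})$, then
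there is a ball $B\subset\T$ of volume $\eta_cD_0$ with $|\{m>0\}\,\Delta\,B|=o(D_0)$.
\end{thm}

\noindent{\bf Proof:} Let $E=\{m>0\}$. We have just seen that $|E|/r^d\to V=\eta_cK/(2b)>0$. By
Theorem~\ref{thm1}, the function $v$ of Lemma~\ref{bulk} satisfies
$\F(v)\le(Sc_dV^{1-1/d}+o(1))r^{d-1}$. Take $Q$ and $W$ from the proof of Lemma~\ref{surf}, and
identify $E$ with a subset of $Q$. By (\ref{tv}), (\ref{close}) and (\ref{cut}),
$$\|DW\|\le(c_d+o(1))|E|^{1-1/d},\qquad\|W-\one_E\|_1=o(r^d).$$
Let $\delta\to0$ so slowly that $\|W-\one_E\|_1/\delta=o(r^d)$. By the co-area formula, some set
$A=\{W>\lambda\}$ with $\delta<\lambda<1-\delta$ has $P(A)\le\|DW\|/(1-2\delta)$. Also
$|A\,\Delta\,E|\le\|W-\one_E\|_1/\delta=o(r^d)$. Now (\ref{FMP}) gives a ball $B$ with
$|A\,\Delta\,B|=o(r^d)$. Adjust its volume to $\eta_cD_0$, a change of $o(r^d)$. Its radius is
$o(L)$, so it projects to a ball in $\T$ with the required property. \qed

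\end{document}
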